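\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage{a4wide}

\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Coc}{Coc}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\coop}{\mathrm{coop}}
\newcommand{\bicat}{\mathrm{Bicat}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\To}{\Rightarrow}
\newcommand{\as}{\mathsf{a}}
\newcommand{\p}[1]{\langle #1\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\allowdisplaybreaks

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
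\newtheorem{Con}[Thm]{Construction}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\title{Fibred bicategories and cocones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buckley showed that, for every bicategory $\B$, the Grothendieck construction extends to a triequivalence between trihomomorphisms $\B^\coop\to\bicat$ and fibrations over $\B$. We give a simpler proof. Tritransformations and cartesian homomorphisms are both described by \emph{cocones}. After a normalisation, this description identifies the hom-bicategories and respects composition strictly. The inverse on objects comes from a representable trihomomorphism, so no coherence data has to be extracted from a cleavage.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The correspondence between fibred categories and pseudo-functors goes back to Grothendieck \cite{SGA}. Hermida \cite{Her} studied fibrations of 2-categories, and Bakovi\'c \cite{Bak} associated a fibration of bicategories to each trihomomorphism $\B^\coop\to\bicat$. Buckley \cite{Buc} added the axiom that makes this construction invertible. His main result \cite[Theorem 3.3.12]{Buc} says that it extends to a triequivalence
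\[ \el\colon[\B^\coop,\bicat]\to\Fib(\B). \]
There are now homotopical analogues, due among others to Nuiten \cite{Nui}, Abell\'an and Stern \cite{AS}, and Gepner and Heine \cite{GH}. These rest on the theory of $\infty$-categories. For the statement about trihomomorphisms we know of no proof besides Buckley's.

That proof has three laborious parts. It builds a trihomomorphism out of a fibration by lifting each coherence cell in turn. It defines $\el$ on cells of every dimension, and must then make $\el$ a trihomomorphism. Finally it builds inverses to $\el$ on 1-, 2- and 3-cells. Many of the resulting verifications are omitted in \cite{Buc} because of their length.

Our aim is a proof in which these verifications do not arise. The main observation is that, when the unit constraints of $G$ are identities, a tritransformation $F\To G$ is the same thing as a cartesian cocone from $F$ to $\el G$: the data and the axioms agree term by term. Restriction along the canonical cocone of $F$ therefore turns cartesian homomorphisms $\el F\to\el G$ into tritransformations. This operation is bijective on 2- and 3-cells, and it is strictly functorial on a sufficiently large class of 1-cells. One construction, the extension of a cocone over $\el F$, then supplies both the 1-cells and the biequivalences of objects that we need. The main calculations left are a pentagon and a hexagon, and we write out both.

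Several ingredients are known. The bicategory $\el F$ is that of \cite{Bak,Buc}; see also \cite{CCG,CCH}. It is viewed as a lax colimit in \cite{CCG} and used to compute tricolimits in \cite{BPS}, and lax colimits of $(\infty,2)$-categories are treated in \cite{AHM}. Our inverse on objects is the bicategorical form of the splitting of a fibration by the fibred Yoneda lemma, due to Giraud \cite{Gir} and B\'enabou. Our treatment of units imitates the normalisation of cocycles. What we add is the way these fit together. We use no result of \cite{Buc}, and neither the Yoneda lemma \cite{Buh} nor the strictification theorem for tricategories.

In subsection 1.1 we list the general facts on which we rely. In section 2 we recall the two tricategories and define cocones. In section 3 we prove the theorem: subsection 3.1 constructs $\el F$ and extends cocones over it, subsection 3.2 compares hom-bicategories, subsection 3.3 gives the inverse on objects, and subsection 3.4 concludes.

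\subsection{Standard notation}

Bicategories are small relative to a fixed universe, and transformations are pseudo-natural. Tricategorical terms are as in \cite{GPS}. The definitions in \cite{Gur} also include choices of adjoint inverses; forgetting these is a triequivalence and does not affect $\el$.

We write $\p{\phi_1,\dots,\phi_n}$ for the pasting that applies the 2-cell $\phi_1$, then $\phi_2$, and so on, each whiskered so as to fit. By interchange, neighbouring entries that act on disjoint parts of a composite may be swapped. Inside a pasting we suppress the constraints of bicategories and homomorphisms, as coherence allows. We use the following standard facts, none of which concerns fibrations.

\begin{itemize}
\item[(S1)] The two unitors of a bicategory agree at identity 1-cells. If all unitors are identities, so is every associator with an identity argument \cite{Kel}.
\item[(S2)] Call a 2-category \emph{free} if its underlying category is free on a graph. Every bicategory is biequivalent to a free 2-category, namely its strictification. Every homomorphism from a free 2-category to a 2-category is equivalent to a 2-functor, namely the one that agrees with it on generators. See \cite{Gur}.
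\item[(S3)] \emph{Transport of structure.} In a trihomomorphism or tritransformation we may replace constituent objects by biequivalent ones, 1-cells by equivalent ones, or 2-cells by isomorphic ones, conjugating the higher data. The result is biequivalent, respectively equivalent, to the original. For objects one conjugates by biadjoint biequivalences, which exist by \cite{Gur12}.
\item[(S4)] Trihomomorphisms compose, and each object of a tricategory represents a trihomomorphism into $\bicat$. A \emph{triequivalence} is a trihomomorphism that is locally a biequivalence and is surjective on objects up to biequivalence. It has a pseudo-inverse, which is again a triequivalence \cite[3.5]{GPS}.
\end{itemize}

\begin{Rk}[Lifting]\label{lift}
Let $T\colon\Z\to\Y$ be a strict homomorphism. Call a pair of objects $(z,z')$ \emph{good} if $T_{zz'}$ is fully faithful and surjective on objects. A homomorphism into $\Y$ lifts along $T$ once its values on objects have been lifted so that all pairs are good. A transformation $TH\To TK$ lifts to $H\To K$ if all pairs $(Hx,Kx')$ are good. In both cases we choose lifts of the 1-cells; the 2-cells then lift uniquely, and the axioms hold by faithfulness.
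\end{Rk}

\section{Fibred Bicategories and Trihomomorphisms}

We describe the two sides of the correspondence. We may suppose that the unitors of $\B$ are identities. Indeed, redefine $1f$ and $f1$ to be $f$, and transport the structure along the unitors. The new bicategory is isomorphic to $\B$ by a homomorphism that is the identity on cells. Fibrations and trihomomorphisms are carried along this isomorphism, and $\el F$ changes only by the transport of its composition along lifts of the unitors.

Similarly, a locally fibred homomorphism $P\colon\E\to\B$ becomes strict when we transport the composition and identities of $\E$ along lifts of the constraints of $P$. So we follow \cite{Buc} in taking fibrations to be strict. The associator of $\B$ is written $\as\colon h(gf)\To(hg)f$.

\subsection{Definitions and properties of cartesian cells}

Let $P\colon\E\to\B$ be a strict homomorphism. A 1- or 2-cell of $\E$ is \emph{vertical} if it lies over an identity. The objects over $b$ and the vertical cells between them form the \emph{fibre} $\E_b$. We write $\E(x,y)_f$ for the fibre of $P_{xy}$ over $f$.

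\begin{Defn}
A 2-cell of $\E$ is \emph{cartesian} if it is so for the relevant functor $P_{xy}$. A 1-cell $k\colon x\to y$ is \emph{cartesian} if, for each $z$, the functors $P$ and $k\circ-$ exhibit $\E(z,x)$ as the bipullback of
\[ \B(Pz,Px)\longrightarrow\B(Pz,Py)\longleftarrow\E(z,y). \]
We call $P$ a \emph{fibration} if each $P_{xy}$ is a fibration, cartesian 2-cells are closed under horizontal composition, and each $f\colon a\to Py$ has a cartesian lift with codomain $y$.

A homomorphism over $\B$ is \emph{cartesian} if it preserves cartesian 1- and 2-cells. A transformation or modification is \emph{vertical} if all its components are. With the operations of $\bicat$, these form the tricategory $\Fib(\B)$.
\end{Defn}

The pasting properties of bipullbacks show that equivalences are cartesian, and that cartesian 1-cells are closed under isomorphism and composition. They also show that $v$ is cartesian whenever $k$ and $k\circ v$ are.

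\begin{Prop}\label{cart}
Suppose that $P$ satisfies the first two conditions for a fibration. A 1-cell $k\colon x\to y$ over $f$ is cartesian if and only if every $k\circ-\colon\E(z,x)_h\to\E(z,y)_{fh}$ is an equivalence. In that case each 2-cell $k\circ v\To k\circ v'$ over $f\alpha$ is $k\circ\sigma$ for a unique $\sigma$ over $\alpha$, and $\sigma$ is cartesian if $k\circ\sigma$ is.
\end{Prop}
\begin{proof}
Since $P_{zy}$ lifts isomorphisms, the pullback of the cospan above is a bipullback \cite{JS}. The comparison from $\E(z,x)$ to this pullback is a cartesian functor between fibrations over $\B(Pz,Px)$. Such a functor is an equivalence exactly when it is one on each fibre. It is then fully faithful and reflects cartesian arrows.
\end{proof}

\begin{Prop}\label{bieq}
Let $H\colon\E\to\D$ be a 1-cell of $\Fib(\B)$. Suppose that each $\E(x,y)_f\to\D(Hx,Hy)_f$ is an equivalence, and that each object of $\D$ is equivalent in its fibre to some $Hx$. Then $H$ is a biequivalence in $\Fib(\B)$.
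\end{Prop}
\begin{proof}
Each $H_{xy}$ is cartesian and a fibrewise equivalence, hence an equivalence. It follows that $H$ reflects cartesian cells.

Let $\Z$ be the bicategory whose objects are triples $(x,d,i)$, where $i\colon Hx\to d$ is an equivalence in a fibre. A 1-cell is a pair $(u,v)$ with a vertical isomorphism $v\circ i\cong i'\circ Hu$, and a 2-cell is a compatible pair of 2-cells. By hypothesis the projection $\Z\to\D$ is surjective on objects and all pairs are good. By Remark \ref{lift} it has a section.

This gives $L\colon\D\to\E$ over $\B$ and a vertical equivalence $HL\simeq1$. So $HL$ is cartesian, and therefore $L$ is. From $HL\simeq1$ we also see that $L$ satisfies the hypotheses made on $H$. Hence $LL'\simeq1$ for some $L'$. Then $H\simeq HLL'\simeq L'$, so $LH\simeq1$.
\end{proof}

\subsection{Trihomomorphisms and cocones}

This subsection writes out the usual definitions in components. Throughout it, $\alpha\colon f\To f'$ and $\beta\colon g\To g'$ are 2-cells of $\B$, while $u\colon x\to x'$, $v\colon y\to y'$ and $w\colon z\to z'$ are 1-cells in values of $F$.

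\begin{Defn}
We write a trihomomorphism $F\colon\B^\coop\to\bicat$ as a right action. For $f\colon a\to b$, the homomorphism $Ff\colon Fb\to Fa$ is $y\mapsto yf$. The transformation $F\alpha$ has components $y\alpha\colon yf'\to yf$, and $F$ is locally a homomorphism. There are equivalences $\chi_{z,g,f}\colon(zg)f\to z(gf)$ and $\iota_x\colon x\to x1$, pseudo-natural in all variables. The naturality cells are
\begin{gather*}
v\alpha\colon vf\circ y\alpha\To y'\alpha\circ vf',\qquad
\iota_u\colon u1\circ\iota\To\iota\circ u,\qquad
\chi_{w,g,f}\colon w(gf)\circ\chi\To\chi\circ(wg)f,\\
\chi_{z,\beta,f}\colon\chi\circ(z\beta)f\To z(\beta f)\circ\chi,\qquad
\chi_{z,g,\alpha}\colon\chi\circ(zg)\alpha\To z(g\alpha)\circ\chi.
\end{gather*}
There are invertible modifications
\begin{gather*}
\omega_{t,h,g,f}\colon\chi_{t,h,gf}\circ\chi_{th,g,f}\To t\as\circ\chi_{t,hg,f}\circ\chi_{t,h,g}f,\\
\gamma_{y,f}\colon\chi_{y,1,f}\circ\iota_yf\To1,\qquad
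\delta_{y,f}\colon\chi_{y,f,1}\circ\iota_{yf}\To1,
\end{gather*}
subject to two axioms:
\begin{align}
\p{\omega_{r,k,h,gf},\ \chi_{\chi,g,f},\ \omega_{r,kh,g,f}}
&=\p{\omega_{rk,h,g,f},\ \chi_{r,k,\as},\ \omega_{r,k,hg,f},\ \omega_{r,k,h,g}f,\ \chi_{r,\as,f}},\tag{H1}\\
\p{\omega_{z,g,1,f},\ \delta_{z,g}f}&=\gamma_{zg,f}.\tag{H2}
\end{align}
\end{Defn}

\begin{Defn}\label{tritrans}
A tritransformation $\eta\colon F\To G$ consists of homomorphisms $\eta_b\colon Fb\to Gb$, equivalences $\eta_{y,f}\colon\eta(yf)\to(\eta y)f$, and invertible 2-cells
\begin{gather*}
\eta_{v,f}\colon(\eta v)f\circ\eta_{y,f}\To\eta_{y',f}\circ\eta(vf),\qquad
\eta_{y,\alpha}\colon\eta_{y,f}\circ\eta(y\alpha)\To(\eta y)\alpha\circ\eta_{y,f'},\\
\Pi_{z,g,f}\colon\chi\circ\eta_{z,g}f\circ\eta_{zg,f}\To\eta_{z,gf}\circ\eta\chi,\qquad
M_x\colon\iota\To\eta_{x,1}\circ\eta\iota.
\end{gather*}
Each $\eta_{-,f}$ must be a transformation, and $\eta_{y,\alpha}$ must respect composition and identities in $\alpha$. The remaining conditions follow, with the structure cells of $G$ underlined. The first five say that $\eta_{-,\alpha}$, $\Pi$ and $M$ are modifications.
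\begin{align}
\p{\eta_{v,f},\ \eta(v\alpha),\ \eta_{y',\alpha}}
 &=\p{\eta_{y,\alpha},\ \ul{(\eta v)\alpha},\ \eta_{v,f'}}\tag{T1}\\
\p{\Pi_{z,g,f},\ \eta_{w,gf},\ \eta\chi_{w,g,f}}
 &=\p{\ul{\chi_{\eta w,g,f}},\ \eta_{w,g}f,\ \eta_{wg,f},\ \Pi_{z',g,f}}\tag{T2}\\
\p{\eta_{z\beta,f},\ \Pi_{z,g,f},\ \eta\chi_{z,\beta,f},\ \eta_{z,\beta f}}
 &=\p{\eta_{z,\beta}f,\ \ul{\chi_{\eta z,\beta,f}},\ \Pi_{z,g',f}}\tag{T3}\\
\p{\Pi_{z,g,f},\ \eta\chi_{z,g,\alpha},\ \eta_{z,g\alpha}}
 &=\p{\eta_{zg,\alpha},\ \ul{\eta_{z,g}\alpha},\ \ul{\chi_{\eta z,g,\alpha}},\ \Pi_{z,g,f'}}\tag{T4}\\
\p{M_x,\ \eta_{u,1},\ \eta\iota_u}
 &=\p{\ul{\iota_{\eta u}},\ M_{x'}}\tag{T5}\\
\p{\Pi_{th,g,f},\ \Pi_{t,h,gf},\ \eta\omega,\ \eta_{t,\as}}
 &=\p{\ul{\chi_{\eta_{t,h},g,f}},\ \ul{\omega},\ \Pi_{t,h,g}f,\ \eta_{\chi,f},\ \Pi_{t,hg,f}}\tag{T6}\\
\p{M_yf,\ \eta_{\iota,f},\ \Pi_{y,1,f},\ \eta\gamma}&=\ul{\gamma}\tag{T7}\\
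\p{M_{yf},\ \Pi_{y,f,1},\ \eta\delta}&=\p{\ul{\iota_{\eta_{y,f}}},\ \ul{\delta}}\tag{T8}
\end{align}
A trimodification $\Gamma\colon\eta\Rrightarrow\theta$ consists of transformations $\Gamma_b\colon\eta_b\To\theta_b$, with cells $\Gamma_u\colon\theta u\circ\Gamma_x\To\Gamma_{x'}\circ\eta u$, and invertible 2-cells $m_{y,f}\colon\theta_{y,f}\circ\Gamma_{yf}\To\Gamma_yf\circ\eta_{y,f}$ satisfying the following.
\begin{align}
\p{\theta_{v,f},\ \Gamma_{vf},\ m_{y',f}}&=\p{m_{y,f},\ \Gamma_vf,\ \eta_{v,f}}\tag{M1}\\
\p{\theta_{y,\alpha},\ m_{y,f'}}&=\p{\Gamma_{y\alpha},\ m_{y,f},\ \eta_{y,\alpha},\ \ul{\Gamma_y\alpha}}\tag{M2}\\
\p{\Pi^\theta,\ \Gamma_\chi,\ m_{z,gf}}&=\p{m_{zg,f},\ m_{z,g}f,\ \ul{\chi^{-1}_{\Gamma_z,g,f}},\ \Pi^\eta}\tag{M3}\\
\p{M^\theta,\ \Gamma_\iota,\ m_{x,1}}&=\p{\ul{\iota^{-1}_{\Gamma_x}},\ M^\eta}\tag{M4}
\end{align}
A perturbation $\Gamma\to\Gamma'$ is a family of modifications $\zeta_b$ with $\p{m_{y,f},\zeta_yf}=\p{\zeta_{yf},m'_{y,f}}$. These are the cells of $[\B^\coop,\bicat]$.
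\end{Defn}

\begin{Defn}
A \emph{cocone} $j$ from $F$ to a bicategory $\E$ is defined like a tritransformation into the constant trihomomorphism at $\E$, except that $j_{y,f}$ need not be an equivalence and $j_{y,\alpha}$ need not be invertible. So it consists of homomorphisms $j_b\colon Fb\to\E$, 1-cells $j_{y,f}\colon j(yf)\to jy$, and 2-cells
\begin{gather*}
j_{v,f}\colon jv\circ j_{y,f}\cong j_{y',f}\circ j(vf),\qquad
j_{y,\alpha}\colon j_{y,f}\circ j(y\alpha)\To j_{y,f'},\\
\Pi_{z,g,f}\colon j_{z,g}\circ j_{zg,f}\cong j_{z,gf}\circ j\chi,\qquad
M_x\colon1\cong j_{x,1}\circ j\iota.
\end{gather*}
The axioms are those above, with the underlined cells deleted and with $\B$ acting trivially on $\E$. \emph{Morphisms} of cocones and \emph{2-cells} between them are obtained in the same way from trimodifications and perturbations.

Suppose that $\E$ is fibred over $\B$. We call $j$ \emph{cartesian} if $j_b$ lands in $\E_b$, the cells $j_{y,f}$ and $j_{y,\alpha}$ are cartesian over $f$ and $\alpha$, and the other 2-cells are vertical. Cartesian cocones, with the morphisms and 2-cells whose components are vertical, form a bicategory $\Coc(F,\E)$.
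\end{Defn}

\section{The Grothendieck Construction}

We first treat arbitrary trihomomorphisms, and then pass to a stricter class in order to compare morphisms.

\subsection{The bicategory of elements}

\begin{Con}[The Grothendieck construction]
Let $F\colon\B^\coop\to\bicat$ be a trihomomorphism. An object of $\el F$ is a pair $(a,x)$ with $x\in Fa$, which we abbreviate to $x$. A 1-cell $x\to y$ is a pair $(f,u)$ with $u\colon x\to yf$. A 2-cell $(f,u)\To(f',u')$ is a pair $(\alpha,\sigma)$ with $\sigma\colon u\To y\alpha\circ u'$. Thus $\el F(x,y)$ is the ordinary category of elements of the pseudo-functor $f\mapsto Fa(x,yf)$.

From now on we name consecutive 1-cells
\[ x\xrightarrow{(f,u)}y\xrightarrow{(g,v)}z\xrightarrow{(h,w)}t\xrightarrow{(k,s)}r. \]
The identity of $x$ is $(1,\iota_x)$. Composition and whiskering are given by
\begin{gather}
(g,v)\circ(f,u)=(gf,\ v\odot u),\qquad v\odot u=\chi_{z,g,f}\circ vf\circ u,\label{comp}\\
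(g,v)\circ(\alpha,\sigma)=(g\alpha,\p{\sigma,v\alpha,\chi_{z,g,\alpha}}),\qquad
(\beta,\tau)\circ(f,u)=(\beta f,\p{\tau f,\chi_{z,\beta,f}}).\label{whisk}
\end{gather}
The associator and the two unitors lie over those of $\B$, with second components
\begin{equation}\label{assoc}
A(w,v,u)=\p{\chi_{w,g,f},\ \omega_{t,h,g,f}},\qquad \gamma_{y,f},\qquad\p{\iota_u,\ \delta_{y,f}}.
\end{equation}
\end{Con}

\begin{Prop}\label{elF}
$\el F$ is a bicategory, and the projection $\el F\to\B$ is a fibration. A 2-cell $(\alpha,\sigma)$ is cartesian exactly when $\sigma$ is invertible, and a 1-cell $(g,v)$ exactly when $v$ is an equivalence.
\end{Prop}
\begin{proof}
The functor $(v,u)\mapsto v\odot u$ is pseudo-natural in $(g,f)$, because its factors are. For the same reason the cells \eqref{assoc} are modifications in $f$, $g$ and $h$. Passing to ordinary categories of elements, we find that composition is a functor preserving cartesian arrows, and that the constraints are natural isomorphisms.

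One side of the pentagon is $A(s,w,v\odot u)$ followed by $A(s\odot w,v,u)$. Expanding $\chi_{s\odot w,g,f}$, this is
\[ \p{\chi_{s,h,gf},\ \omega_{r,k,h,gf},\quad\chi_{w,g,f},\ \chi_{sh,g,f},\ \chi_{\chi,g,f},\ \omega_{r,kh,g,f}}. \]
By \eqref{whisk} the other side is
\[ \p{\chi_{w,g,f},\ \omega_{t,h,g,f},\ s\as,\ \chi_{r,k,\as},\quad\chi_{s,hg,f},\ \omega_{r,k,hg,f},\quad\chi_{s,h,g}f,\ \omega_{r,k,h,g}f,\ \chi_{r,\as,f}}. \]
Since $\omega$ is a modification,
\[ \p{\omega_{t,h,g,f},\ s\as,\ \chi_{s,hg,f},\ \chi_{s,h,g}f}=\p{\chi_{s,h,gf},\ \chi_{sh,g,f},\ \omega_{rk,h,g,f}}. \]
After interchange and this substitution, both sides begin with $\p{\chi_{w,g,f},\chi_{s,h,gf},\chi_{sh,g,f}}$, and what remains is (H1). The triangle is
\[ \p{\chi_{v,1,f},\ \omega_{z,g,1,f},\ \iota_vf,\ \delta_{z,g}f}=\p{\chi_{v,1,f},\ \iota_vf,\ \gamma_{zg,f}}=\gamma_{y,f}, \]
by (H2) and because $\gamma$ is a modification.

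So $\el F$ is a bicategory. By the first paragraph it satisfies the first two conditions for a fibration, with the stated cartesian 2-cells. Over $f$, composition with $(g,v)$ is $u\mapsto\chi\circ vf\circ u$. By Proposition \ref{cart}, $(g,v)$ is cartesian exactly when every $vf$ is an equivalence, that is, when $v$ is. In particular $(g,1_{zg})$ is a cartesian lift of $g$.
\end{proof}

\begin{Con}[Extension of a cocone]\label{ext}
Given a cocone $j$ from $F$ to $\E$, put
\[ \hat\jmath(x)=jx,\qquad\hat\jmath(f,u)=j_{y,f}\circ ju,\qquad\hat\jmath(\alpha,\sigma)=\p{j\sigma,\ j_{y,\alpha}}. \]
The unit constraint is $M$, and the composition constraint is
\[ \phi(v,u)=\p{j_{v,f},\ \Pi_{z,g,f}}\colon\ j_{z,g}\circ jv\circ j_{y,f}\circ ju\To j_{z,gf}\circ j(v\odot u). \]
\end{Con}

\begin{Prop}\label{extprop}
$\hat\jmath\colon\el F\to\E$ is a homomorphism. If $j$ is cartesian then $\hat\jmath$ is a 1-cell of $\Fib(\B)$. If also each $j_b\colon Fb\to\E_b$ is a biequivalence, then $\hat\jmath$ is a biequivalence in $\Fib(\B)$.
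\end{Prop}
\begin{proof}
Local functoriality is the functoriality of $j_{y,\alpha}$ in $\alpha$. Each 2-cell of $\el F$ is a vertical one followed by one of the form $(\alpha,1)$. The constraint $\phi$ is natural for vertical 2-cells because $j_{v,f}$ is natural in $v$. It is natural for $(\beta,1)$ in the first variable by (T3), and for $(\alpha,1)$ in the second by (T1) and (T4).

One side of the hexagon is $\phi(v,u)$, then $\phi(w,v\odot u)$, then the image of the associator:
\[ \p{j_{v,f},\ \Pi_{z,g,f},\quad j_{w,gf},\ \Pi_{t,h,gf},\quad j\chi_{w,g,f},\ j\omega,\ j_{t,\as}}. \]
The other is $\phi(w,v)$ followed by $\phi(w\odot v,u)$:
\[ \p{j_{w,g},\ \Pi_{t,h,g},\quad j_{v,f},\ j_{wg,f},\ j_{\chi,f},\ \Pi_{t,hg,f}}. \]
Apply interchange to both and (T2) to the first. Both then begin with $\p{j_{v,f},j_{w,g},j_{wg,f}}$, and what remains is (T6). The left unit axiom is (T7), and the right one follows from (T5) and (T8).

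If $j$ is cartesian then $\hat\jmath$ lies over $\B$. It sends the cartesian cells described in Proposition \ref{elF} to composites of cartesian cells. Over $f$ it acts as
\[ Fa(x,yf)\xrightarrow{\ j_a\ }\E_a(jx,j(yf))\xrightarrow{\ j_{y,f}\circ-\ }\E(jx,jy)_f, \]
and the second functor is an equivalence. The last claim now follows from Proposition \ref{bieq}.
\end{proof}

\subsection{Trihomomorphisms with stricter properties}

\begin{Defn}
A trihomomorphism $F$ is \emph{normal} if
\begin{enumerate}
\item each $Fb$ is a free 2-category and each $Ff$ is a 2-functor; and
\item $F1_b$, $F1_f$, the unit constraints of the local homomorphisms, $\iota$, $\gamma$ and $\delta$ are identities, and so are $\chi$ and $\omega$ whenever one argument is an identity 1-cell of $\B$.
\end{enumerate}
\end{Defn}

\begin{Prop}\label{normal}
Every trihomomorphism $F$ is biequivalent to a normal one.
\end{Prop}
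\begin{proof}
We apply (S3) repeatedly. First arrange (1) by (S2). Replace $F1_b$ by the identity along $\iota$, and $F1_f$ by the identity along the local unit constraint. Now $\iota$ is isomorphic to the identity, and we make it the identity.

At this stage $\gamma$ and $\delta$ are isomorphisms $\chi_{-,1,-}\cong1$ and $\chi_{-,-,1}\cong1$. On $\chi_{y,1,1}$ they are the two unitors of $\el F$ at an identity 1-cell, so they agree by (S1). We may therefore transport along both at once. This makes $\chi_{-,1,-}$, $\chi_{-,-,1}$, $\gamma$ and $\delta$ identities.

The unitors of $\el F$ are now identities. But $\omega_{t,h,g,f}$ is the associator of $\el F$ at $(h,1)$, $(g,1)$, $(f,1)$. By (S1) it is an identity when $f$, $g$ or $h$ is.
\end{proof}

Suppose that $G$ is normal. Then the fibre of $\el G$ over $b$ is $Gb$ itself, and for vertical 1-cells $e$ and $e'$ we have
\begin{equation}\label{vert}
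(f,u)\circ e=(f,\ u\circ e),\qquad e'\circ(f,u)=(f,\ e'f\circ u).
\end{equation}
By \eqref{assoc}, $A(w,v,u)$ is an identity if $f=1$ or $g=1$, and it is $\chi_{w,g,f}$ if $h=1$.

\begin{Prop}\label{dict}
If $G$ is normal then, for every $F$, taking second components is an isomorphism $\Coc(F,\el G)\cong[\B^\coop,\bicat](F,G)$.
\end{Prop}
\begin{proof}
A homomorphism $j_b$ into the fibre is a homomorphism $\eta_b\colon Fb\to Gb$. Write $j_{y,f}=(f,\eta_{y,f})$ and $j_{y,\alpha}=(\alpha,\eta_{y,\alpha})$. These are cartesian exactly when $\eta_{y,f}$ is an equivalence and $\eta_{y,\alpha}$ is invertible. By \eqref{comp} and \eqref{vert}, the second components of $j_{v,f}$, $j_{y,\alpha}$, $\Pi$, $M$ and $m$ have the types required in Definition \ref{tritrans}.

Now evaluate each cocone axiom in $\el G$, restoring the associators. Whiskering on the right by a 1-cell over $f$ applies $Gf$. Apart from this, \eqref{whisk} and \eqref{assoc} contribute only the following cells.
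\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
axiom & operation in $\el G$ & contribution\\ \hline
(T1), (M2) & $jv\circ j_{y,\alpha}$ and $\Gamma_y\circ j_{y,\alpha}$ & $(\eta v)\alpha$ and $\Gamma_y\alpha$\\
(T2) & associator at $jw,\ j_{z,g},\ j_{zg,f}$ & $\chi_{\eta w,g,f}$\\
(M3) & inverse associator at $\Gamma_z,\ j_{z,g},\ j_{zg,f}$ & $\chi^{-1}_{\Gamma_z,g,f}$\\
(T3) & $j_{z,\beta}\circ j_{zg',f}$ & $\chi_{\eta z,\beta,f}$\\
(T4) & $j_{z,g}\circ j_{zg,\alpha}$ & $\eta_{z,g}\alpha,\ \chi_{\eta z,g,\alpha}$\\
(T6) & associator at $j_{t,h},\ j_{th,g},\ j_{(th)g,f}$ & $\chi_{\eta_{t,h},g,f},\ \omega$
\end{tabular}
\end{center}
These are exactly the underlined cells other than $\iota$, $\gamma$ and $\delta$, and those three are identities. So the two lists of axioms coincide. Composition of morphisms involves only associators with two vertical arguments, so it too is the same on both sides.
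\end{proof}

\begin{Cor}\label{elnormal}
If $F$ is biequivalent to a normal $G$, then $\el F\simeq\el G$ in $\Fib(\B)$.
\end{Cor}
\begin{proof}
Regard a biequivalence $F\To G$ as a cocone and apply Proposition \ref{extprop}.
\end{proof}

\begin{Con}[Restriction]
Let $F$ and $G$ be normal. The identity of $F$ corresponds to a cartesian cocone $c$ from $F$ to $\el F$. Here $c_b$ is the inclusion of the fibre, $c_{y,f}=(f,1)$ and $c_{y,\alpha}=(\alpha,1)$, and the other 2-cells are identities. We have
\begin{equation}\label{gen}
(f,u)=c_{y,f}\circ u,\qquad(\alpha,\sigma)=\p{\sigma,\ c_{y,\alpha}},\qquad1_{(g,v)\circ(f,u)}=\p{c_{v,f},\ \Pi^c_{z,g,f}}.
\end{equation}
Homomorphisms preserve pastings, so a cartesian $H\colon\el F\to\el G$ carries $c$ to a cartesian cocone $Hc$. A vertical transformation $\Gamma$ restricts to a morphism of cocones, with $m_{y,f}=\Gamma_{c_{y,f}}$, and a vertical modification restricts to a 2-cell. By Proposition \ref{dict} we obtain a strict homomorphism
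\[ \res\colon\Fib(\B)(\el F,\el G)\to[\B^\coop,\bicat](F,G). \]
\end{Con}

\begin{Prop}\label{localiso}
$\res$ is an isomorphism on each hom-category.
\end{Prop}
\begin{proof}
Let $(\Gamma,m)\colon Hc\to Kc$ be a morphism of cartesian cocones. By \eqref{gen}, a transformation $H\To K$ that restricts to it must have
\begin{equation}\label{Gam}
\Gamma_{(f,u)}=\p{\Gamma_u,\ m_{y,f}}.
\end{equation}
Take this as a definition. It returns $m_{y,f}$ when $u=1$, and by (M4) it returns $\Gamma_u$ when $f=1$. In particular the unit axiom holds.

Pasting the cells $\Gamma_u$ and $m_{y,f}$ gives a naturality square for every path of vertical 1-cells and 1-cells $c_{y,f}$. These squares are compatible with the 2-cells of the fibres, since each $\Gamma_b$ is a transformation. By (M1), (M2) and (M3) they are compatible with $c_{v,f}$, $c_{y,\alpha}$ and $\Pi^c$. So they are compatible with the two pastings in \eqref{gen}. This is the naturality axiom and the composition axiom for \eqref{Gam}.

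Finally, a family $\zeta_x\colon\Gamma_x\To\Gamma'_x$ is a modification exactly when it satisfies the modification axiom at vertical 1-cells and at each $c_{y,f}$. This is the definition of a 2-cell between morphisms of cocones.
\end{proof}

\begin{Defn}
Let $F$ and $G$ be normal. A cartesian $H\colon\el F\to\el G$ is \emph{adapted} if its unit constraints are identities, and its constraint $Hk\circ He\To H(k\circ e)$ is an identity whenever $e$ is vertical.

Identities are adapted, and so are composites of adapted homomorphisms. Hence there is a tricategory $\N$ whose objects are the normal trihomomorphisms, with $\N(F,G)$ the full sub-bicategory of $\Fib(\B)(\el F,\el G)$ on the adapted homomorphisms. Let $I\colon\N\to\Fib(\B)$ be the evident strict trihomomorphism, with $IF=\el F$.
\end{Defn}

\begin{Prop}\label{span}
Restriction defines a strict triequivalence $R\colon\N\to[\B^\coop,\bicat]$ with $RF=F$. Moreover, $I$ is locally a biequivalence.
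\end{Prop}
\begin{proof}
Let $K$ be adapted and $\theta=\res K$. Each $\theta_b$ is a 2-functor and $M$ is an identity. Applying $K$ to \eqref{gen} shows that $K$ is the extension of $Kc$. In second components,
\begin{equation}\label{adapt}
K(f,u)=\theta_{y,f}\circ\theta u,\qquad K(\alpha,\sigma)=\p{\theta\sigma,\ \theta_{y,\alpha}},\qquad\phi(v,u)=\p{\theta_{v,f},\ \Pi^\theta_{z,g,f}}.
\end{equation}
Let $H$ be adapted and $\eta=\res H$. Applying \eqref{adapt} to the cells of $Hc$, we find that $\res(KH)$ has components $\theta_b\eta_b$ and structure cells
\[ \theta_{\eta y,f}\circ\theta\eta_{y,f},\qquad\p{\theta_{\eta v,f},\ \theta\eta_{v,f}},\qquad\p{\theta\eta_{y,\alpha},\ \theta_{\eta y,\alpha}},\qquad\p{\theta_{\eta_{z,g},f},\ \Pi^\theta,\ \theta\Pi^\eta}. \]
This is the definition of the composite $\theta\eta$. Likewise, by \eqref{Gam} and \eqref{adapt}, the whiskered transformations $K\Gamma$ and $\Lambda H$ restrict to trimodifications with cells
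\[ \p{\theta m^\Gamma_{y,f},\ \theta^{-1}_{\Gamma_y,f}}\qquad\text{and}\qquad\p{\Lambda_{\eta_{y,f}},\ m^\Lambda_{\eta y,f}}. \]
These are the definitions of $\theta\Gamma$ and $\Lambda\eta$. Operations on 3-cells are componentwise on both sides. Since all the $\eta_b$ and $\theta_b$ are 2-functors between 2-categories, the only non-identity tricategorical constraints on either side are the interchange cells (compare \cite[Theorem 9.4]{Gur}). On both sides these have components $\Lambda_{\Gamma_x}$. Thus $R$ is a strict trihomomorphism.

Now let $\theta\colon F\To G$ be any tritransformation between normal trihomomorphisms. By (S2) and (S3) we may suppose, up to equivalence, that each $\theta_b$ is a 2-functor. Transporting along $M$, we may also suppose that $\theta_{-,1}$ and $M$ are identities. Then $\Pi_{y,1,f}$ and $\Pi_{y,f,1}$ are identities by (T7) and (T8).

Regard $\theta$ as a cocone and let $K$ be its extension, which is given by \eqref{adapt}. Putting $f=1$ there shows that $K$ is adapted and agrees with $\theta_b$ on fibres. Its values at $c_{y,f}$ and $c_{y,\alpha}$ are $\theta_{y,f}$ and $\theta_{y,\alpha}$. Its constraint $\phi(v,1)$ is $\theta_{v,f}$ when $g=1$, and $\Pi_{z,g,f}$ when $v=1$. Hence $\res K=\theta$.

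Together with Proposition \ref{localiso}, this shows that both $\res$ and its restriction to $\N(F,G)$ are biequivalences. So $R$ and $I$ are locally biequivalences. By Proposition \ref{normal}, $R$ is a triequivalence.
\end{proof}

\subsection{The pseudo-inverse on objects}

We fix a fibration $P\colon\E\to\B$ and look for a cocone into $\E$ to which Proposition \ref{extprop} applies.

\begin{Con}[Slices]
For an object $e$ of any bicategory $\E$, let $\E/e$ be the following bicategory. Its objects are the 1-cells $u$ with codomain $e$. A 1-cell $u\to u'$ is a pair $(v,\lambda)$ with $\lambda\colon u'\circ v\To u$. A 2-cell $(v,\lambda)\To(v',\lambda')$ is a 2-cell $\sigma\colon v\To v'$ with $\lambda=\p{\sigma,\lambda'}$. Composition is pasting, and there is a strict projection $\dom\colon\E/e\to\E$.

The slice $\B/b$ is $\el(\B(-,b)^\op)$. So it is fibred over $\B$, all its 2-cells are cartesian, and $(f,\lambda)$ is cartesian exactly when $\lambda$ is invertible. Each object $g$ has a cartesian 1-cell $\bar g=(g,1_g)\colon g\to1_b$. This is terminal in $(\B/b)(g,1_b)$, and so is every other cartesian 1-cell $g\to1_b$. For $n\colon g\to g'$ we write $\bar n$ for the unique 2-cell $\bar g'\circ n\To\bar g$. If $n=(f,\lambda)$ then $\bar n$ lies over $\lambda$.

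The vertical 2-cells of $\B/b$ are identities, so the slices span a 2-category inside $\Fib(\B)$. Post-composition gives a homomorphism $b\mapsto\B/b$ from $\B^\co$ to this 2-category. It sends $h$ to $h_*\colon g\mapsto hg$, and $\beta$ to the transformation with components $(1,\beta g)$. Its constraints are given by $\as$, and its axioms are the pentagon and triangle of $\B$.
\end{Con}

\begin{Con}[The trihomomorphism of a fibration]
Composing this homomorphism with the representable at $\E$ gives a trihomomorphism
\[ F_P\colon\B^\coop\to\bicat,\qquad F_Pb=\Fib(\B)(\B/b,\E),\qquad Hf=H\circ f_*. \]
We define a cocone from $F_P$ to $\E$. Let $j_b$ be evaluation at $1_b$, and put
\[ j_{H,f}=H\bar f,\qquad j_{\Gamma,f}=\Gamma_{\bar f}^{-1},\qquad j_{H,\alpha}=H\overline{(1,\alpha)}. \]
The cells $\Pi$ and $M$ are the constraints of $H$ at the equations $\bar g\circ g_*\bar f=\overline{gf}$ and $\overline{1_b}=1$.

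At an object $H$, every structure 2-cell of $F_P$ or $j$ is, up to constraints of $H$, the image of a 2-cell of $\B/b$. So each cocone axiom involving only $H$ is the image of an equation between parallel 2-cells of $\B/b$. Their target is a cartesian 1-cell into $1_b$, hence terminal, and the equation holds. The axioms (T1), (T2) and (T5) at a 1-cell $\Gamma$ hold because the naturality cells of $\Gamma$ respect 2-cells, composites and identities. Finally, $j_{-,f}$ is a transformation by the definitions of modifications and of composite transformations. The cocone is cartesian because each $H$ is.
\end{Con}

\begin{Prop}[Fibred Yoneda lemma]\label{yoneda}
Evaluation $j_b\colon\Fib(\B)(\B/b,\E)\to\E_b$ is a biequivalence.
\end{Prop}
\begin{proof}
For $e$ over $b$, let $\Z_e\subseteq\E/e$ consist of all objects, the 1-cells $(v,\lambda)$ with $\lambda$ cartesian, and all 2-cells between these. It is a sub-bicategory because cartesian 2-cells are closed under whiskering. The fibration $P$ induces a strict homomorphism $\Z_e\to\B/b$. We claim that a pair $(u,u')$ is good, in the sense of Remark \ref{lift}, whenever $u'$ is cartesian.

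Given $(f,\lambda_0)\colon Pu\to Pu'$, take a cartesian lift of $\lambda_0$ at $u$. By Proposition \ref{cart} its domain is vertically isomorphic to $u'\circ v$ for some $v$ over $f$. This lifts $(f,\lambda_0)$. Next let $(v,\lambda),(v',\lambda')\colon u\to u'$, and let $\alpha$ be a 2-cell between their images. Since $\lambda'$ is cartesian, $\lambda$ factors through it by a unique 2-cell over $Pu'\circ\alpha$. By Proposition \ref{cart} this is $u'\circ\sigma$ for a unique $\sigma$ over $\alpha$. The claim follows. Note also that $u'\circ\sigma$ is cartesian by cancellation, so $\sigma$ is cartesian.

\emph{Objects.} Choose a cartesian lift at $e$ of each object of $\B/b$, taking $1_e$ over $1_b$. By Remark \ref{lift} this choice extends to a section $\B/b\to\Z_e$. Composing with $\dom$ gives $H\colon\B/b\to\E$ over $\B$ with $H(1_b)=e$. We have just seen that $H$ sends all 2-cells to cartesian ones. If $\lambda_0$ is invertible then so is its lift $u'\circ v\To u$, and $v$ is cartesian by cancellation. Thus $H$ is cartesian.

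\emph{1-cells.} Let $H$ and $K$ be cartesian, let $e=K(1_b)$, and let $w\colon H(1_b)\to e$ be vertical. Since $\bar g$ is terminal, the assignments
\[ g\mapsto w\circ H\bar g,\qquad n\mapsto(Hn,\ w\circ H\bar n) \]
lift $H$ to a section $H^w$ of $\Z_e\to\B/b$. In the same way $K$ and $1_e$ give a section $K^1$, whose values on objects are cartesian. By Remark \ref{lift}, the identity transformation of $1_{\B/b}$ lifts to $H^w\To K^1$. Applying $\dom$ gives a vertical $\Gamma\colon H\To K$. At $1_b$ the lift provides a vertical cartesian 2-cell $\Gamma_{1_b}\To w$, and such a 2-cell is invertible.

\emph{2-cells.} Let $\Gamma,\Gamma'\colon H\To K$ be vertical. A family of vertical 2-cells $\zeta_g\colon\Gamma_g\To\Gamma'_g$ is a modification when, for each $n\colon g\to g'$,
\begin{equation}\label{modif}
Kn\circ\zeta_g=\p{\Gamma_n,\ \zeta_{g'},\ (\Gamma'_n)^{-1}}\colon\ Kn\circ\Gamma_g\To Kn\circ\Gamma'_g.
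\end{equation}
Suppose that $\zeta_{1_b}$ is given. Since $K\bar g$ is cartesian, there is exactly one $\zeta_g$ for which \eqref{modif} holds at $\bar g$. For $g=1_b$ it is the given cell.

Now take any $n\colon g\to g'$. Both sides of \eqref{modif} are vertical and natural in $n$. So the two sides at $\bar g'\circ n$ have the same composite with the cartesian 2-cell $K\bar n\circ\Gamma'_g$, and are therefore equal. In view of \eqref{modif} at $\bar g'$, this equation is \eqref{modif} at $n$ whiskered by $K\bar g'$. By Proposition \ref{cart} we may cancel $K\bar g'$. Thus $\zeta_{1_b}$ extends to exactly one modification.
\end{proof}

\subsection{The triequivalence}

\begin{Thm}[Buckley]
For every bicategory $\B$ there is a triequivalence
\[ [\B^\coop,\bicat]\to\Fib(\B) \]
that sends each trihomomorphism $F$ to the fibration $\el F\to\B$.
\end{Thm}
\begin{proof}
Consider the strict trihomomorphisms
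\[ [\B^\coop,\bicat]\xleftarrow{\ R\ }\N\xrightarrow{\ I\ }\Fib(\B). \]
By Proposition \ref{span}, $R$ is a triequivalence and $I$ is locally a biequivalence. For any fibration $P\colon\E\to\B$, Propositions \ref{yoneda} and \ref{extprop} give $\el F_P\simeq\E$. By Proposition \ref{normal} and Corollary \ref{elnormal}, $\el F_P\simeq IG$ for some normal $G$. So $I$ is a triequivalence as well.

Let $V$ be a pseudo-inverse of $R$. Then $IV$ is a triequivalence. Each $F$ is biequivalent to the normal trihomomorphism $VF$, so $IVF\simeq\el F$ by Corollary \ref{elnormal}. Transporting $IV$ along these biequivalences, by (S3), gives a triequivalence whose value at $F$ is $\el F$.
\end{proof}

\begin{Rk}
The formulas \eqref{adapt} are those by which Buckley defines $\el$ on a tritransformation, specialised to the normal case. So on $\N$ our correspondence between 1-cells is his. We never need to show that his formulas define a trihomomorphism in general, because on $\N$ they are strictly functorial.
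\end{Rk}

\end{document}
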